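\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}

\title{On the List-Decodability of Random Linear Codes\\ from Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite field $\F_q$ and any fractions of insertions, deletions and substitutions. Let $1-h$ be the threshold rate for list decoding uniformly random codes from these errors. We prove that a random \emph{linear} code of rate $1-h-\eps$ has list size $O(1/\eps)$ with high probability. The best previous bound was $\exp(O(1/\eps))$. For a fraction $\delta$ of deletions we also find the leading constant: the list size is $(1-\delta+o(1))/\eps$ as $\eps\to0$.

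The first result comes from a general theorem, which gives list size $O(1/\eps)$ at almost every decoding radius for every notion of distance under which one substitution has bounded cost.

The proofs are built on the increasing chains of Guruswami, H{\aa}stad and Kopparty. The main new ingredient is that a set whose Hamming neighborhoods grow at a bounded rate is far from being closed under addition. This lets us use increasing chains on balls whose shape, and even whose volume, is unknown.
\end{abstract}

\section{Introduction}

When a channel drops or inserts symbols, the receiver no longer knows where the surviving symbols belong. Suppose that $\delta n$ symbols are deleted from a binary word of length $n$, where $\delta<1/2$. Whatever word $y$ arrives, about $2^{H(\delta)n}$ words could have been sent, where $H$ is the binary entropy function. A uniformly random code of rate $1-H(\delta)-\eps$ contains about $2^{-\eps n}$ of these candidates on average. A union bound over $y$ then shows that it never contains more than $O(1/\eps)$ of them~\cite{GW,HSS}. This paper asks whether linear codes can do as well.

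\medskip
\noindent{\bf List decoding from edit errors.}
Let $\theta=(\delta,\iota,\sigma)$ be a triple of nonnegative reals. For a word $y$ over $\F_q$, the \emph{edit ball} $B_\theta(y)$ consists of all $x\in\F_q^n$ that can be turned into $y$ by at most $\delta n$ deletions, $\iota n$ insertions and $\sigma n$ substitutions.

\begin{definition}
A code $\cC\subseteq\F_q^n$ is $(\theta,L)$-list-decodable if $|B_\theta(y)\cap\cC|\le L$ for every word $y$. The least such $L$ is the list size of $\cC$.
\end{definition}

The volume of the largest ball is measured by
\[
h(\theta)=\lim_{n\to\infty}\frac1n\log_q\max_y|B_\theta(y)| .
\]
The limit exists (Section~\ref{sec:edit}), although we know no formula for it in general. For deletions alone, with $\delta\le 1-1/q$, it is the $q$-ary entropy $H_q(\delta)=\delta\log_q(q-1)-\delta\log_q\delta-(1-\delta)\log_q(1-\delta)$. A uniformly random code of rate $1-h(\theta)-\eps$ has list size $O(1/\eps)$. Above rate $1-h(\theta)$, both random codes and random linear codes have exponentially many codewords in the largest ball, by Chebyshev's inequality. So $1-h(\theta)$ is the threshold of both ensembles. It need not be the capacity, since better ensembles are known for insertions; see Con, Doron and Ribeiro~\cite{CDR}.

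\medskip
\noindent{\bf The price of linearity.}
There are two reasons to suspect that linear codes need longer lists. First, linearity is costly under synchronization errors. A linear code of rate above $1/2$ cannot correct even one deletion~\cite{AGFC,CGHL}. With lists of size $L$, a single insertion or deletion still limits the rate to $L/(L+1)$~\cite{VHT}. Second, a deletion is an erasure whose location is hidden, and for erasures a random linear code at gap $\eps$ from capacity has list size $2^{\Omega(1/\eps)}$~\cite{GN}.

\medskip
\noindent{\bf Earlier work.}
Liu, Tjuawinata and Xing~\cite{LTX} showed that random linear codes are list-decodable from insertions and deletions with list size $\exp(O(1/\eps))$, at gap $\eps$ from the rates they obtain for random codes. This is what the classical argument of Zyablov and Pinsker~\cite{ZP} gives. To our knowledge it has not been improved, even for binary codes and deletions alone.

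For Hamming errors, Guruswami, H{\aa}stad and Kopparty~\cite{GHK} replaced the exponential bound by $O(1/\eps)$. The sharp answer, about $H_q(p)/\eps$ at radius $pn$, is now known~\cite{LW,Silas,YZ}. The method of~\cite{GHK} has been carried over to the rank metric~\cite{GR}, to list recovery~\cite{DMRR} and to average-radius decoding~\cite{GLS}. The work closest to ours in technique is that of Doron, Mosheiff, Resch and Ribeiro~\cite{DMRR}. They isolate the ``mixing'' property that the method requires, and verify it for product sets and their Hamming neighborhoods. In all these settings one has an explicit description of a random point of a ball.

\medskip
\noindent{\bf Our contribution.}
We close the exponential gap for edit errors, over every fixed field and for every $\theta$. For deletions we determine the list size asymptotically. We also show that the bound $O(1/\eps)$ is the rule and that erasures are exceptional: it holds for an essentially arbitrary distance function at almost every radius. All results are combinatorial, and we do not give efficient decoders.

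Edit balls lack the symmetries that most tools for random linear codes use. They are not translates of one set, as the potential function method~\cite{LW} requires. Their family is not closed under permuting coordinates, as the theory of local properties~\cite{MRRSW} requires. Increasing chains need neither symmetry. They need only that a combination of two points of a ball rarely lands in a translate of that ball.

We prove this without describing the ball. If it failed, the ball would resemble a set of erasure completions, in that each coordinate of a typical point would be uniform on the values still possible given the earlier coordinates. Allowing $\eta n$ further substitutions would then raise the volume exponent by order $\eta\log(1/\eta)$. But $h$ is concave, because balls can be concatenated, so the increase is only $O(\eta)$.

\section{Results and Methods}

Logarithms and entropies are to base $q$. A random linear code of rate $R$ is a uniformly random subspace $\cC\subseteq\F_q^n$ of dimension $k=\lfloor Rn\rfloor$. It contains $\ell$ given linearly independent vectors with probability
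\begin{equation}\label{eq:prob}
p_\ell=\prod_{i=0}^{\ell-1}\frac{q^k-q^i}{q^n-q^i}\le q^{-(1-R)n\ell}.
\end{equation}
For fixed $\ell$ and $R>0$ we have $p_\ell=(1-o(1))q^{-(n-k)\ell}$. From now on, asymptotic notation in proofs refers to $n\to\infty$ with all other parameters fixed.

\begin{theorem}\label{thm:edit}
Let $q$ be a prime power and suppose $h(\theta)<1$. There is a constant $C=C(q,\theta)$ such that for every $\eps\in(0,1-h(\theta))$ and all large $n$, a random linear code of rate $1-h(\theta)-\eps$ is $(\theta,C/\eps)$-list-decodable with probability at least $1-q^{-n}$.

The same holds for balls defined by a single bound $\tau n$ on the total number of insertions and deletions, or on the total number of edits, with $h$ the volume exponent of those balls.
\end{theorem}

\begin{theorem}\label{thm:del}
Let $\delta\in(0,1-1/q)$, and let $L^*$ be the list size of a random linear code of rate $1-H_q(\delta)-\eps>0$ under $\delta n$ deletions.
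\begin{enumerate}
\item There is a constant $C=C(q,\delta)$ such that, for every such $\eps>0$, with probability $1-o(1)$ we have $L^*\le (1-\delta)/\eps+C$.
\item For every $\alpha>0$ and all sufficiently small $\eps>0$, with probability $1-o(1)$ we have $L^*\ge\lfloor(1-\delta-\alpha)/\eps\rfloor$.
\end{enumerate}
\end{theorem}

The union bound for a uniformly random code gives $(1-\delta)/\eps$. Thus part 1 matches it up to an additive constant.

\subsection{General error models}

An \emph{error model} is a sequence of families $\cB_n$ of subsets of $\F_q^n$. We think of each $B\in\cB_n$ as the set of words that could have produced some received word. The list size of $\cC$ is $\max_{B\in\cB_n}|B\cap\cC|$.

Write $B^{+s}$ for the set of words within Hamming distance $s$ of $B$. A map $\varphi:\F_q^n\to\F_q^n$ is a \emph{causal relabeling} if, for every $i$, the symbol $\varphi(x)_i$ is obtained from $x_i$ by a permutation of $\F_q$ that depends only on $i$ and the prefix $x_{<i}$. Such a map is a bijection.

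\begin{definition}
An error model is $(h,A)$-tame if every $B\in\cB_n$ has a causal relabeling $\varphi_B$ such that, for each fixed $\eta\ge0$,
\[
\max_{B\in\cB_n}\bigl|\varphi_B(B)^{+\eta n}\bigr|\le q^{(h+A\eta+o(1))n}.
\]
\end{definition}

The case $\eta=0$ says that $|B|\le q^{(h+o(1))n}$. The reader may take $\varphi_B$ to be the identity at first. Other choices are needed only for pure deletions and pure insertions.

\begin{theorem}\label{thm:general}
For all $q$, $h\in[0,1)$ and $A,K\ge0$ there is a constant $C$ with the following property. In every $(h,A)$-tame model with $|\cB_n|\le q^{Kn}$, for every $\eps\in(0,1-h)$ and all large $n$, a random linear code of rate $1-h-\eps$ has list size at most $C/\eps$ with probability at least $1-q^{-n}$.
\end{theorem}

\begin{corollary}\label{cor:ae}
Let $|\mathcal Y_n|\le q^{Kn}$, and let $\Delta_n:\F_q^n\times\mathcal Y_n\to\mathbb R$ be functions that change by at most $1$ when one symbol of the first argument changes. Put
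\[
h(\rho)=\limsup_{n\to\infty}\frac1n\log\max\Bigl(1,\ \max_y\bigl|\{x:\Delta_n(x,y)\le\rho n\}\bigr|\Bigr).
\]
For almost every $\rho$ with $h(\rho)<1$, a random linear code of rate $1-h(\rho)-\eps$ has list size $O(1/\eps)$ at radius $\rho n$, with probability at least $1-q^{-n}$ for large $n$. The implied constant does not depend on $\eps$.
\end{corollary}

\begin{proof}
The function $h$ is monotone, so it is differentiable almost everywhere. It is also bounded, so at a point of differentiability there is an $A$ with $h(\rho+\eta)\le h(\rho)+A\eta$ for all $\eta\ge0$. The $\eta n$-neighborhood of a ball of radius $\rho n$ lies in the ball of radius $(\rho+\eta)n$ with the same center. Hence the model is $(h(\rho),A)$-tame.
\end{proof}

Exceptional radii do occur. Let $y$ range over words with a fixed fraction of erasures, and let $\Delta_n(x,y)$ be $\rho n$ plus the number of disagreements outside the erased positions. At radius $\rho n$ this is erasure decoding, where the list size is exponential in $1/\eps$~\cite{GN}. In particular, Theorem~\ref{thm:general} is false with only a bound on $|B|$ in place of tameness.

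\subsection{Spans, chains and mixing}

A union bound shows that every list has rank $O(1/\eps)$. The issue is whether a list can be much larger than its rank. The following extension of the span theorem of~\cite{GHK} rules this out.

\begin{theorem}[Span of points in a tame set]\label{thm:span}
For all $q$, $h\in[0,1)$ and $A,K'\ge0$ there is an integer $C_0\ge1$ with the following property. In every $(h,A)$-tame model, for each fixed $\ell\ge1$, all large $n$ and all $B\in\cB_n$, at most $q^{(h\ell-K')n}$ tuples $(x^1,\dots,x^\ell)\in B^\ell$ satisfy
$|\mathrm{span}(x^1,\dots,x^\ell)\cap B|>C_0\ell$.
\end{theorem}

Its proof rests on two lemmas. Vectors $u_1,\dots,u_d\in\F_q^\ell$ form a \emph{$c$-increasing chain} if each $u_s$ has at least $c$ \emph{fresh} coordinates, meaning coordinates in $\supp(u_s)$ that lie in none of $\supp(u_1),\dots,\supp(u_{s-1})$. The first lemma is the key idea of~\cite{GHK}, and we use it as a black box.

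\begin{lemma}[Guruswami--H{\aa}stad--Kopparty~\cite{GHK}]\label{lem:chain}
Let $c,\ell\ge1$ and let $S\subseteq\F_q^\ell$ be nonempty. There is a $w\in\F_q^\ell$ such that $S+w$ contains a $c$-increasing chain of length at least
\[
\frac1c\log\frac{|S|}2-\Bigl(1-\frac1c\Bigr)\log\bigl((q-1)\ell\bigr).
\]
\end{lemma}

The second lemma says that tame sets are mixing, essentially in the sense of~\cite{DMRR}.

\begin{lemma}\label{lem:mix}
For all $q$, $h\in[0,1)$ and $A\ge0$ there is a $\gamma>0$ with the following property. In every $(h,A)$-tame model, for all large $n$, all $B\in\cB_n$, all $a,b\in\F_q^*$ and all $z\in\F_q^n$,
\[
\bigl|\{(x,x')\in B^2: ax+bx'+z\in B\}\bigr|\le q^{(2h-\gamma)n}.
\]
\end{lemma}

Each link of a $2$-increasing chain brings in two new points of $B$, so by Lemma~\ref{lem:mix} it saves a factor $q^{\gamma n}$. A chain of constant length therefore pays for a union bound over the whole model. For Theorem~\ref{thm:del} we prove a stronger statement about deletion balls, under which one fresh coordinate is enough. We can then use $1$-increasing chains, whose length does not depend on $\ell$, in both the upper and the lower bound.

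Throughout, for a tuple $x=(x^1,\dots,x^\ell)$ and $v\in\F_q^\ell$, we write $x[v]=\sum_i v_ix^i$.

\section{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Let $C_0$ be given by Theorem~\ref{thm:span} with $K'=K+2$, and let $\ell_0=\lceil(K+2)/\eps\rceil$. We exclude two events.

\begin{itemize}
\item \emph{Some $B\in\cB_n$ contains $\ell_0$ linearly independent codewords.} By~\eqref{eq:prob}, this has probability at most
\[
q^{Kn}\cdot q^{(h+o(1))n\ell_0}\cdot q^{-(h+\eps)n\ell_0}\le q^{-(2-o(1))n}.
\]
\item \emph{For some $1\le\ell<\ell_0$, some $B\in\cB_n$ contains $\ell$ linearly independent codewords whose span meets $B$ in more than $C_0\ell$ points.} By Theorem~\ref{thm:span} and~\eqref{eq:prob}, this has probability at most
\[
\sum_{\ell<\ell_0}q^{Kn}\cdot q^{(h\ell-K-2)n}\cdot q^{-(h+\eps)n\ell}\le\ell_0\,q^{-2n}.
\]
\end{itemize}

For large $n$, with probability at least $1-q^{-n}$ neither event occurs. In that case, given $B$, take a maximal linearly independent subset of $B\cap\cC$. It has some size $\ell<\ell_0$, and its span contains $B\cap\cC$. Hence $|B\cap\cC|\le\max(1,C_0\ell)\le C_0(K+2)/\eps$.
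\end{proof}

\section{Proof of Theorem~\ref{thm:span}}

The argument is that of~\cite{GHK}, written as a count so that it applies to sets of different sizes.

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:mix}, and put $d=\lceil(K'+2)/\gamma\rceil$ and $C_0=2q^{2d+1}$. For each tuple $x$ that we must count, there is a set $S\subseteq\F_q^\ell$ of size $C_0\ell+1$ with $x[v]\in B$ for all $v\in S$. The number of possible $S$ does not depend on $n$, so fix one.

Lemma~\ref{lem:chain} with $c=2$ gives a vector $w$ and $v_1,\dots,v_d\in S$ such that the vectors $u_s=v_s+w$ form a $2$-increasing chain. Let $P_s$ be a pair of fresh coordinates of $u_s$. These pairs are disjoint, and $\supp(u_s)$ avoids $P_{s'}$ whenever $s'>s$.

Fix the value $z_0=x[w]$, which can be done in $q^n$ ways. The tuple must satisfy
\[
x[u_s]-z_0=x[v_s]\in B\qquad(s=1,\dots,d).
\]
First choose the $\ell-2d$ points $x^i$ whose indices lie in no pair. Each has at most $q^{(h+o(1))n}$ choices. Then choose the points indexed by $P_1,P_2,\dots,P_d$, in this order. When we reach $P_s=\{i,i'\}$, the $s$-th condition reads $ax^i+bx^{i'}+z\in B$, where $a,b\ne0$ and $z$ is already determined. By Lemma~\ref{lem:mix} there are at most $q^{(2h-\gamma)n}$ choices for the two points.

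In total there are at most $q^{(h\ell+1-\gamma d+o(1))n}$ tuples. This is at most $q^{(h\ell-K')n}$ for large $n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:mix}}

We pass to single coordinates by the chain rule. The principle that entropy fails to grow under addition only when conditional distributions are uniform on their supports is familiar from Ar{\i}kan's polarization~\cite{Arikan} and Hochman's inverse theorem~\cite{Hochman}. We combine it with the response of such distributions to a small amount of noise.

Fix $a,b\in\F_q^*$. For a pair $(U,U')$ with distribution $\pi$ on $\F_q^2$, put $W=aU+bU'$ and
\[
\Phi(\pi)=H(U)+H(U')+H(W)-\tfrac32H(U,U').
\]
Any two of $U,U',W$ determine the third, so $2\Phi(\pi)=I(U;U')+I(U;W)+I(U';W)\ge0$.

Let $T_\eta U$ be the variable obtained from $U$ by replacing it, with probability $\eta$, by an independent uniform symbol. Put
\[
\kappa=\frac\eta q\log\frac1\eta-\eta .
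\]
Since $\kappa/\eta\to\infty$ as $\eta\to0$, we can fix $\eta\in(0,1/2)$, depending only on $q,h,A$, such that
\begin{equation}\label{eq:eta}
\kappa(1-h)\ge(2A+3)\eta .
\end{equation}

\begin{claim}\label{claim:one}
There is a constant $M=M(q,\eta)\ge0$ such that, for all $a,b$ and $\pi$,
\[
H(T_\eta U)\ge H(U)+\kappa\bigl(1-H(U)\bigr)-\eta-M\Phi(\pi).
\]
\end{claim}

\begin{proof}
Suppose first that $\Phi(\pi)=0$, so that $U,U',W$ are pairwise independent. Take $u$ and $u'$ in the supports of $U$ and $U'$, and let $w=au+bu'$. The events $\{U=u,U'=u'\}$, $\{U=u,W=w\}$ and $\{U'=u',W=w\}$ coincide. Comparing their probabilities gives $\Pr[U=u]=\Pr[W=w]=\Pr[U'=u']$. As $u$ was arbitrary, $U$ is uniform on its support.

If the support is all of $\F_q$, then $H(T_\eta U)=H(U)=1$. Otherwise $T_\eta U$ leaves the support with some probability $\beta\in[\eta/q,\eta]$, and is uniform on the support if it does not. Then
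\[
H(T_\eta U)\ge(1-\beta)H(U)+\beta\log\frac1\beta\ge H(U)+\kappa .
\]
Thus the continuous function $g(\pi)=H(T_\eta U)-H(U)-\kappa(1-H(U))+\eta$ is positive wherever $\Phi$ vanishes. On the compact set $\{g\le0\}$, the function $\Phi$ is therefore bounded away from zero, and $g+M\Phi\ge0$ for large $M$. There are only finitely many pairs $a,b$, so one $M$ serves for all.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Put $\gamma=\eta/(1+\frac32M)$. Suppose that for arbitrarily large $n$ there are $B,a,b,z$ with more than $q^{(2h-\gamma)n}$ pairs. Let $(X,X')$ be a uniformly random such pair. Each of $X$, $X'$ and $aX+bX'$ takes values in a translate of $B$, so has entropy at most $(h+o(1))n$. On the other hand, $H(X,X')\ge(2h-\gamma)n$.

Let $\Pi_i=(X_{<i},X'_{<i})$, and let $\pi_i$ be the conditional distribution of $(X_i,X'_i)$ given $\Pi_i$. The chain rule gives $\sum_iH(X_i,X'_i\mid\Pi_i)=H(X,X')$. Since $\Pi_i$ determines the first $i-1$ symbols of $X$, of $X'$ and of $aX+bX'$, we get
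\begin{equation}\label{eq:phi}
\sum_i\E\,\Phi(\pi_i)\le H(X)+H(X')+H(aX+bX')-\tfrac32H(X,X')\le\bigl(\tfrac32\gamma+o(1)\bigr)n .
\end{equation}
Likewise, the sum $G=\sum_iH(X_i\mid\Pi_i)$ lies between $H(X,X')-H(X')$ and $H(X)$. Hence
\begin{equation}\label{eq:G}
(h-\gamma-o(1))n\le G\le(h+o(1))n .
\end{equation}

Let $\tilde X$ be obtained by applying $T_\eta$ independently to every coordinate of $\varphi_B(X)$. Given $\Pi_i$, the prefix $\tilde X_{<i}$ depends only on the noise in the earlier coordinates, so it is independent of $\tilde X_i$. Also, given $\Pi_i$, the symbol $\varphi_B(X)_i$ is a fixed permutation of $X_i$, and $T_\eta$ commutes with permutations. Therefore
\[
H(\tilde X)\ge\sum_iH(\tilde X_i\mid\tilde X_{<i},\Pi_i)=\sum_iH(T_\eta X_i\mid\Pi_i).
\]
Apply Claim~\ref{claim:one} to each $\pi_i$, and then use \eqref{eq:phi}, \eqref{eq:G} and~\eqref{eq:eta}:
\begin{align*}
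H(\tilde X)&\ge G+\kappa(n-G)-\eta n-M\sum_i\E\,\Phi(\pi_i)\\
&\ge\bigl(h-\gamma+\kappa(1-h)-\eta-\tfrac32M\gamma-o(1)\bigr)n\\
&\ge\bigl(h+2A\eta+\eta-o(1)\bigr)n .
\end{align*}
But with probability $1-o(1)$ at most $2\eta n$ coordinates are resampled, and then $\tilde X\in\varphi_B(B)^{+2\eta n}$. By tameness, $H(\tilde X)\le(h+2A\eta+o(1))n$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:edit}}\label{sec:edit}

Only words $y$ of length at most $(1+\iota)n$ have nonempty balls, so the model has $q^{O(n)}$ sets. If $\theta=0$ there is nothing to prove. By Theorem~\ref{thm:general}, it remains to show that for $\theta\neq0$ the model is $(h(\theta),A)$-tame for some $A$.

\medskip
\noindent{\bf Concavity.}
For $t\in\mathbb Z_{\ge0}^3$, let $V_n(t)$ be the size of the largest ball in $\F_q^n$ with at most $t_1$ deletions, $t_2$ insertions and $t_3$ substitutions. Then $1\le V_n(t)\le q^n$, and $V_n(t)$ is nondecreasing in $t$. Concatenating two centers gives
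\[
V_{n+n'}(t+t')\ge V_n(t)\,V_{n'}(t').
\]
By Fekete's lemma, $\frac1n\log V_n(\lfloor\theta n\rfloor)$ converges, so $h(\theta)$ is well defined. For $\lambda\in(0,1)$, put $n_1=\lfloor\lambda n\rfloor$ and $n_2=\lfloor(1-\lambda)n\rfloor$. Appending a spare symbol if necessary, we get
\[
V_n\bigl(\lfloor(\lambda\theta+(1-\lambda)\theta')n\rfloor\bigr)\ge V_{n_1}(\lfloor\theta n_1\rfloor)\,V_{n_2}(\lfloor\theta'n_2\rfloor).
\]
Hence $h$ is concave.

Suppose that $u\in\mathbb Z_{\ge0}^3$ and $s>0$ satisfy $\theta-su\ge0$. Concavity and $0\le h\le1$ give $h(\theta+\eta u)\le h(\theta)+\eta/s$ for all $\eta\ge0$. Put $t=\lfloor\theta n\rfloor$. It now suffices to find a vector $u$ supported on the nonzero coordinates of $\theta$, and for each ball $B$ a causal relabeling $\varphi$, such that
\begin{equation}\label{eq:goal}
|\varphi(B)^{+m}|\le V_n(t+mu)\qquad\text{for all integers }m\ge0 .
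\end{equation}

\medskip
\noindent{\bf Case 1: $\sigma>0$, or $\delta,\iota>0$.}
Let $\varphi$ be the identity. If $\sigma>0$, take $u=(0,0,1)$. Otherwise take $u=(1,1,0)$, since a substitution is a deletion followed by an insertion. In both cases $B^{+m}$ lies in the ball with the same center and budgets $t+mu$.

\medskip
\noindent{\bf Case 2: deletions only.}
We use greedy matching, as in the standard count of supersequences~\cite{CS}. Extend $y$ by infinitely many zeros. For $x\in\F_q^n$, define pointers by $j_1=1$ and
\[
j_{i+1}=\begin{cases}j_i+1&\text{if }x_i=y_{j_i},\\ j_i&\text{otherwise,}\end{cases}
\qquad\text{and put}\qquad \varphi_y(x)_i=x_i-y_{j_i}.
\]
This is a causal relabeling. The original word $y$ is a subsequence of $x$ exactly when $\varphi_y(x)$ has at least $|y|$ zeros. So $\varphi_y$ maps the supersequences of $y$ onto the Hamming ball of radius $n-|y|$ about $0$. It follows that $V_n(r,0,0)$ is the size of a Hamming ball of radius $r$, and that \eqref{eq:goal} holds with $u=(1,0,0)$.

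\medskip
\noindent{\bf Case 3: insertions only.}
Identify $\F_q$ with $\{0,\dots,q-1\}$ in any way, and let $Q(r)$ be the set of words in $\{0,\dots,q-1\}^n$ whose entries have integer sum at most $r$. Extend $y$ by repeating $0,1,\dots,q-1$ forever, and embed $x$ greedily in the extended word. Let $\varphi(x)_i$ be the number of \emph{distinct} symbols that are skipped while searching for $x_i$. Given $x_{<i}$, this ranks the $q$ symbols by their next occurrence, so $\varphi$ is a causal relabeling.

If $x$ is a subsequence of $y$ and $|y|\le n+r$, then at most $r$ positions are skipped in all, so $\varphi(x)\in Q(r)$. For the periodic word $0,1,\dots,q-1,0,1,\dots$ of length $n+r$, the skipped symbols in each search are distinct, so every element of $Q(r)$ arises. Hence $V_n(0,r,0)=|Q(r)|$, a known fact~\cite{HR}. Since $Q(r)^{+m}\subseteq Q(r+(q-1)m)$, we get \eqref{eq:goal} with $u=(0,q-1,0)$.

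\medskip
Finally, consider a single budget $\tau n$ with $\tau>0$. The same concatenation argument makes the exponent concave in $\tau$. The $m$-neighborhood of a ball lies in the ball with budget $\tau n+2m$. So this model is tame as well. \qed

\section{Deletions}

In this section we prove Theorem~\ref{thm:del}. Fix $\delta\in(0,1-1/q)$, and put $h=H_q(\delta)$ and $N=n-\lfloor\delta n\rfloor$. For $y\in\F_q^N$, let $D(y)\subseteq\F_q^n$ be the set of supersequences of $y$. The ball of any longer received word lies in some $D(y)$, so $L^*=\max_y|D(y)\cap\cC|$. By Case 2 above, all the sets $D(y)$ have the same size $V$, and $q^{(h-o(1))n}\le V\le q^{hn}$.

\subsection{Overlaps of deletion balls}

For Hamming errors, Yuan and Zhu~\cite{YZ} obtain the sharp list size from a bound on the intersection of two balls. The next lemma plays that role here. Given $\gamma>0$, call $(y,y',a,z)\in\F_q^N\times\F_q^N\times\F_q^*\times\F_q^n$ \emph{heavy} if the set
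\[
\Omega=\{x\in D(y): ax+z\in D(y')\}
\]
has more than $q^{(h-\gamma)n}$ elements.

\begin{lemma}\label{lem:overlap}
For every $\psi>0$, all sufficiently small $\gamma>0$ and all large $n$, the following hold.
\begin{enumerate}
\item[(a)] There is a set $\cZ\subseteq\F_q^n$ with $0\in\cZ$ and $|\cZ|\le q^{\psi n}$ such that every heavy quadruple has $z\in\cZ$.
\item[(b)] For each $y$, at most $q^{\psi n}$ triples $(y',a,z)$ make $(y,y',a,z)$ heavy.
\item[(c)] At most $q^{\psi n}$ words $y$ are \emph{special}, meaning that $(y,y,a,0)$ is heavy for some $a\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{change} of a word $z$ is an index $i$ with $z_i\ne z_{i+1}$. Choose $\eta>0$ so small that, for large $n$, each of the following numbers is at most $q^{\psi n/6}$: the number of words of any given length up to $n$ with at most $\eta n$ changes; the number of subsets of $[N]$ that omit at most $\eta n$ elements; and $q^{\eta n}$. We show that for small $\gamma$ every heavy quadruple has the following property.
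\begin{quote}
$(*)$ The word $z$ has at most $\eta n$ changes, and there are sets $I,I'\subseteq[N]$ of equal size at least $N-\eta n$ such that $y'_{I'}-a\,y_I$ is a subsequence of $z$.
\end{quote}
Here $y_I$ lists the symbols of $y$ at the positions in $I$, in increasing order of position.

Let $\mu$ be the distribution on $\F_q$ with $\mu(0)=1-\delta$ and $\mu(b)=\delta/(q-1)$ for $b\neq0$. Define two probability distributions on $\F_q^n$ by
\[
P(x)=\prod_i\mu\bigl(\varphi_y(x)_i\bigr),\qquad P'(x)=\prod_i\mu\bigl(\varphi_{y'}(ax+z)_i\bigr).
\]
For $x\in\Omega$ both relabeled words have weight at most $\delta n$. Since $1-\delta>\delta/(q-1)$, it follows that $P(x),P'(x)\ge q^{-hn}$.

Let $j_i$ be the pointers of $x$ in $y$, and $j'_i$ those of $ax+z$ in $y'$. Call time $i$ a \emph{conflict} if $y'_{j'_i}\ne a\,y_{j_i}+z_i$. Whether this happens depends only on $x_{<i}$. Let $m(x)$ be the number of conflicts. At a time that is not a conflict, the two pointers both advance or both stay, and $x_i$ has the same conditional distribution under $P$ and $P'$. At a conflict, the two conditional distributions are different translates of $\mu$. For $c\neq0$, the number $\beta=\sum_b\sqrt{\mu(b)\mu(b+c)}$ lies in $(0,1)$ and does not depend on $c$. Summing over $x_n,x_{n-1},\dots,x_1$ in turn gives
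\[
\sum_x\sqrt{P(x)P'(x)}\;\beta^{-m(x)}=1 .
\]
Put $\nu=\delta\eta/4$. It follows that at most $q^{hn}\beta^{\nu n}$ points of $\Omega$ have $m(x)>\nu n$.

Let $\Gamma$ be the set of changes of $z$, and suppose that $i\in\Gamma$ and $\varphi_y(x)_i\ne0$. If $i$ is not a conflict, then both pointers stay while $z$ changes, so $i+1$ is a conflict. Hence if $m(x)\le\nu n$, then $\varphi_y(x)$ has at most $2\nu n=\delta\eta n/2$ nonzero symbols in $\Gamma$. Under $P$ these symbols are independent, and each is nonzero with probability $\delta$. If $|\Gamma|>\eta n$, the Chernoff bound therefore gives
\[
|\Omega|\le q^{hn}\bigl(\beta^{\nu n}+e^{-\delta\eta n/8}\bigr).
\]
For small $\gamma$ and large $n$, the right side is less than $q^{(h-\gamma)n}$. So a heavy quadruple has $|\Gamma|\le\eta n$, and some $x\in\Omega$ has $m(x)\le\nu n$.

For this $x$, exactly $N$ times $i$ satisfy $x_i=y_{j_i}$ and $j_i\le N$. Discard those that are conflicts and those with $j'_i>N$. Since $|j_i-j'_i|\le m(x)$ at all times, we discard at most $2\nu n\le\eta n$ of them. At each remaining time both pointers advance, and $y'_{j'_i}-a\,y_{j_i}=z_i$. Taking $I$ and $I'$ to be the pointer values at these times proves $(*)$.

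For (a), let $\cZ$ be the set of words with at most $\eta n$ changes.

For (b), note that $y'_{I'}-a\,y_I$ also has at most $\eta n$ changes. Given $y$, the triple is determined by $a$, $z$, $I$, $I'$, this word, and the symbols of $y'$ outside $I'$. That gives at most $q\cdot q^{5\psi n/6}$ possibilities.

For (c), property $(*)$ gives $y_{I'}=a\,y_I$. Let $i_s$ and $i'_s$ be the $s$-th elements of $I$ and $I'$. If $i_s=i'_s$, then $y_{i_s}=0$ because $a\neq1$. Otherwise the symbol at position $\max(i_s,i'_s)$ is determined by an earlier symbol. The positions $\max(i_s,i'_s)$ are distinct. So $y$ is determined by $a$, $I$, $I'$ and at most $\eta n$ further symbols, which gives at most $q\cdot q^{\psi n/2}$ possibilities.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:del}, part 1]
Apply Lemma~\ref{lem:overlap} with $\psi=\min(h/2,(1-\delta)/q)$, and put $d=\lceil3/\gamma\rceil$. By~\eqref{eq:prob} and union bounds, each of the following holds with probability $1-o(1)$.

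\begin{enumerate}
\item[(i)] The code contains no nonzero word of $\cZ$. The failure probability is at most $q^{(\psi-h)n}$.
\item[(ii)] Every list $D(y)\cap\cC$ has rank at most $(1-\delta)/\eps$, and at most $\psi/\eps$ if $y$ is special. Indeed, a given ball contains $\ell$ independent codewords with probability at most $q^{-\eps\ell n}$. There are at most $q^{(1-\delta)n+1}$ balls, and at most $q^{\psi n}$ special ones.
\item[(iii)] If $y$ is not special, then $D(y)$ does not contain $d$ independent codewords $x^i$ together with multiples $a_ix^i$, where $a_i\notin\{0,1\}$. The failure probability is at most $q^n\cdot q^d\cdot q^{(h-\gamma)nd}\cdot q^{-hnd}=O(q^{-2n})$.
\end{enumerate}

Next we show that, with probability $1-o(1)$, the following also holds.
\begin{enumerate}
\item[(iv)] If $x=(x^1,\dots,x^\ell)$ are independent codewords in some $D(y)$, then fewer than $2q^d$ vectors $v\in\F_q^\ell$ of weight at least $2$ have $x[v]\in D(y)$.
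\end{enumerate}
Suppose that (i) and (ii) hold and (iv) fails. Then $\ell\le(1-\delta)/\eps$. Lemma~\ref{lem:chain} with $c=1$ gives $w$ and vectors $v_1,\dots,v_d$ of weight at least $2$ such that $x[v_s]\in D(y)$ and the vectors $u_s=v_s+w$ form a $1$-increasing chain. Let $i_s$ be a fresh coordinate of $u_s$, and let $a_s\neq0$ be the entry of $u_s$ there. With $z_0=x[w]$, we have
\[
x[v_s]=a_sx^{i_s}+z_s,\qquad\text{where}\quad z_s=\sum_{i\ne i_s}(u_s)_i\,x^i-z_0 .
\]
The word $z_s=x[v_s]-a_sx^{i_s}$ is a codeword. It is nonzero because $v_s$ has weight at least $2$. So $z_s\notin\cZ$ by (i).

We count the tuples with these properties. There are $O(1)$ choices for $\ell$, $w$, the $v_s$ and the $i_s$, and at most $q^{2n}$ choices for $y$ and $z_0$. Choose the points $x^i$ with $i\notin\{i_1,\dots,i_d\}$ first, and then $x^{i_1},\dots,x^{i_d}$ in order. When we reach $x^{i_s}$, the word $z_s$ is already determined. It lies outside $\cZ$, so Lemma~\ref{lem:overlap}(a) leaves at most $q^{(h-\gamma)n}$ choices for $x^{i_s}$. Thus for each $\ell$ there are $O(q^{(2+h\ell-\gamma d)n})$ tuples. By~\eqref{eq:prob}, the probability that $\cC$ contains an independent one is $O(q^{-n})$. This proves (iv).

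Now take any list, and a maximal independent subset of it, of size $\ell$. By (iv), fewer than $2q^d$ members of the list involve two or more of these basis vectors. The others are zero or multiples of a basis vector. If $y$ is not special, then by (iii) there are at most $1+\ell+qd$ of them. If $y$ is special, there are at most $1+(q-1)\psi/\eps$. In either case (ii) gives
\[
L^*\le\frac{1-\delta}\eps+1+qd+2q^d. \qedhere
\]
\end{proof}

\subsection{The lower bound}

We use the second moment method, as in~\cite{GN,MRRSW}. The work lies in showing that every linear image of a typical list is sufficiently spread out.

\begin{proof}[Proof of Theorem~\ref{thm:del}, part 2]
We may assume $\alpha<1-\delta$. Apply Lemma~\ref{lem:overlap} with some $\psi<\min(h,\alpha/2)$, and take $\gamma\le(1-\delta)/2$. Put
\[
d=\lceil4/\gamma\rceil,\qquad r=\lceil3/\gamma\rceil,\qquad j_0=2q^dr .
\]
Let $\eps<\gamma/(4j_0)$, and let $L=\lfloor(1-\delta-\alpha)/\eps\rfloor$. Choose $Y\in\F_q^N$ uniformly, and then $X^1,\dots,X^L$ independently and uniformly from $D(Y)$. Let $\lambda$ be the distribution of the tuple $X$. Call a tuple $x$ \emph{good} if:
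\begin{enumerate}
\item[(G1)] $x[v]\notin\cZ$ for all $v\ne0$ (so in particular its members are linearly independent);
\item[(G2)] each $x^i$ lies in $D(y')$ for at most $q^{N-\gamma n/2}$ words $y'$;
\item[(G3)] for any $r$ of its members, at most $q^{\alpha n/2}$ words $y'$ are such that a common translate of these members lies in $D(y')$.
\end{enumerate}

The tuple $X$ is good with probability $1-o(1)$. For (G1), fix $v\neq0$ and condition on $Y$ and on all members but one in $\supp(v)$. This gives $\Pr[X[v]\in\cZ]\le q^{\psi n}/V=o(1)$.

For the other two conditions, condition on $Y$. If $(Y,y',1,z)$ is not heavy, then $X^i+z\in D(y')$ with probability at most $q^{-(\gamma-o(1))n}$, independently for different $i$. By Lemma~\ref{lem:overlap}(b), the expected number of $y'$ in (G2) is at most $q^{\psi n}+q^{N-(\gamma-o(1))n}$. The expected number of pairs $(y',z)$ in (G3) is at most $q^{\psi n}+q^{(2-\gamma r+o(1))n}$. Markov's inequality gives both conditions.

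\begin{claim}\label{claim:spread}
Let $\Lambda$ be a $j\times L$ matrix over $\F_q$ of rank $j\ge1$, and let $z\in(\F_q^n)^j$. For large $n$,
\[
\Pr[X\text{ is good and }\Lambda X=z]\le V^{-j}q^{-g_jn},\qquad\text{where}\quad
g_j=\begin{cases}\gamma/2&\text{if }j\le j_0,\\ 1-\delta-\alpha/2&\text{if }j>j_0.\end{cases}
\]
\end{claim}

\begin{proof}
Call $(y,x)$ a \emph{solution} if $x\in D(y)^L$ is good and $\Lambda x=z$. Each solution has probability $q^{-N}V^{-L}$. So it suffices to show that there are at most $q^{N-\gamma n/2}V^{L-j}$ solutions, and at most $q^{\alpha n/2}V^{L-j}$ if $j>j_0$.

After row operations, the equations take the form
\[
x^{p_s}+x[f_s]=z^s\qquad(s=1,\dots,j),
\]
where the pivots $p_s$ are distinct and each $f_s$ is supported on the $L-j$ remaining, \emph{free}, indices. A solution is determined by $y$ and the free members of $x$.

We use the following observation twice. Suppose that $y$ has been chosen, and that an equation has been reduced to $x^p=ax^i+z'$, where $p$ is a pivot, $i$ is free, $a\ne0$ and $z'$ is already determined. In a solution, $z'=x^p-ax^i\notin\cZ$ by (G1). So Lemma~\ref{lem:overlap}(a) leaves at most $q^{(h-\gamma)n}\le Vq^{-\gamma n/2}$ choices for $x^i$.

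For the first bound, consider the first equation. If $f_1=0$, then $x^{p_1}=z^1$, and by (G2) there are at most $q^{N-\gamma n/2}$ choices for $y$. If $f_1\ne0$, choose last a free member indexed by $\supp(f_1)$, and apply the observation.

For the second bound, let $j>j_0$. There are two cases.

\smallskip
\noindent{\bf Case 1:} \emph{there are at least $2q^d$ distinct vectors among the $f_s$.} Apply Lemma~\ref{lem:chain} with $c=1$ on the free coordinates. After renumbering the equations, $f_1+w,\dots,f_d+w$ is a $1$-increasing chain for some $w$ supported on the free indices. Let $i_1,\dots,i_d$ be fresh coordinates of its vectors. Choose $y$ and $z_0=x[w]$, then the free members other than $x^{i_1},\dots,x^{i_d}$, and then these $d$ members in order. The $s$-th equation reads $x^{p_s}=z^s+z_0-x[f_s+w]$, so the observation applies to each $x^{i_s}$. The number of solutions is at most $q^{N+n}\,V^{L-j}\,q^{-\gamma dn/2}\le V^{L-j}$.

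\smallskip
\noindent{\bf Case 2:} \emph{there are fewer than $2q^d$ distinct vectors among the $f_s$.} Then some $r$ equations share the same $f_s$. In every solution $(y,x)$, the corresponding $r$ pivot members form a common translate of $r$ fixed words $z^s$, and they lie in $D(y)$. If there is any solution, then (G3) for that solution shows that at most $q^{\alpha n/2}$ words $y$ occur in solutions. So there are at most $q^{\alpha n/2}V^{L-j}$ solutions.
\end{proof}

Let $F$ be the sum of $\lambda(x)$ over all good tuples $x$ whose members all lie in $\cC$. If $F>0$, then some $D(y)$ contains $L$ distinct codewords. We have $\E F=(1-o(1))p_L$.

Expand $\E F^2$ as a sum over pairs $x,x'$ of good tuples, according to the dimension $j$ of the intersection of their spans. Both tuples lie in $\cC$ with probability $p_{2L-j}$. The pairs with $j=0$ contribute at most $p_{2L}=(1+o(1))p_L^2$.

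If $j\ge1$, then $\Lambda x'=\Lambda'x$ for some $j\times L$ matrices $\Lambda,\Lambda'$ of rank $j$, and there are $O(1)$ choices for these matrices. By Claim~\ref{claim:spread}, such pairs contribute $O(V^{-j}q^{-g_jn}p_{2L-j})$. Divided by $p_L^2$, this is at most
\[
q^{(j\eps-g_j+o(1))n}.
\]
For $j\le j_0$ we have $j\eps<\gamma/4<g_j$. For $j_0<j\le L$ we have $j\eps\le1-\delta-\alpha<g_j$. Hence $\E F^2\le(1+o(1))(\E F)^2$, and Chebyshev's inequality shows that $F>0$ with probability $1-o(1)$.
\end{proof}

\end{document}
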